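# A short classification-free proof of the nilpotentizer theorem for profinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garonzi, Lucchini and Otmen proved that an element of a profinite group whose nilpotentizer has positive Haar measure lies in the Fitting subgroup of an open subgroup. Their proof depends on the classification of finite simple groups. We prove a stronger statement using Sylow's theorems, the Baer–Suzuki theorem and one counting lemma, which we prove in full.

## 1. Introduction

Subgroups of profinite groups are taken to be closed, and $\langle X\rangle$ is the closed subgroup generated by $X$. We write $\mu$ for normalized Haar measure. The largest normal pronilpotent subgroup of $G$ is $\operatorname{Fit}(G)$, and the largest normal pro-$p$ subgroup is $O_p(G)$. The *nilpotentizer* of $x\in G$ is
$$\operatorname{Nil}_G(x)=\{y\in G:\langle x,y\rangle\text{ is pronilpotent}\}.$$

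The paper [GLO] contains several theorems. We take as its main theorem the following result on the subject of its title.

**Theorem A** ([GLO, Theorem 8]). *Let $G$ be a profinite group and $x\in G$. If $\mu(\operatorname{Nil}_G(x))>0$, then $x\in\operatorname{Fit}(H)$ for some open subgroup $H$ of $G$. In particular, $x$ has finite order modulo $\operatorname{Fit}(G)$.*

### Previous work

The only proof of Theorem A that I know is the one in [GLO]. It has three parts.

1. Nonabelian chief factors are controlled by the characterization of elements whose solubilizer has positive measure, due to Lucchini [L] and Fulman, Garzoni and Guralnick [FGG, Corollary 1.3]. This rests on the classification and on probabilistic generation theorems for almost simple groups.
2. Abelian chief factors are controlled by a separate counting argument.
3. The conclusion follows from a description of $O_p$ by centralizers of chief factors.

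For finite groups, Casolo [C] found a formula for the size of the subnormalizer of a $p$-subgroup. Gheri [Gh] combined it with a pigeonhole argument on Sylow subgroups. He showed, without the classification, that $x\in\operatorname{Fit}(G)$ if $\langle x\rangle$ is subnormal in $\langle x,y\rangle$ for more than a third of all $y\in G$.

### What is new

Put
$$W_G(x)=\{y\in G: x\in\operatorname{Fit}(\langle x,y\rangle)\}.$$
For finite $G$ this is the subnormalizer of $\langle x\rangle$. Since $\operatorname{Nil}_G(x)\subseteq W_G(x)$, the following result contains Theorem A.

**Theorem B.** *For an element $x$ of a profinite group $G$, the following are equivalent.*

1. *$\mu(W_G(x))>0$.*
2. *$x\in\operatorname{Fit}(M\langle x\rangle)$ for some open normal subgroup $M$ of $G$.*
3. *$x\in\operatorname{Fit}(H)$ for some open subgroup $H$ of $G$.*

*If they hold, then $x$ has finite order modulo $\operatorname{Fit}(G)$.*

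The idea is as follows. A closed set of positive measure fills more than half of some open coset. Casolo's formula remains true on suitable cosets, and we prove this by a direct induction. The formula puts the $p$-part of $x$ in more than half of the Sylow $p$-subgroups of a suitable finite group. Any two of its conjugates then lie in a common Sylow subgroup, and the Baer–Suzuki theorem applies. No chief factors or simple groups appear.

The complete proof is in Sections 2 and 3. The remaining sections are supplements that give short proofs of Theorems 4, 9 and 10 of [GLO]. We do not reprove its results on solvable groups or its counterexamples.

### Standard facts used

Besides elementary Sylow theory, we use the following textbook result, whose proof is short and elementary.

**Baer–Suzuki theorem** ([Go, Theorem 3.8.2]). *If $u$ is an element of a finite group $L$ and $\langle u,u^g\rangle$ is a $p$-group for every $g\in L$, then $u\in O_p(L)$.*

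We also use two basic facts about a profinite group $G$. In both, $N$ runs over any base of open normal subgroups.

* An element $x$ of a subgroup $H$ lies in $\operatorname{Fit}(H)$ if and only if $xN\in\operatorname{Fit}(HN/N)$ for all $N$. In particular, $W_G(x)$ is closed.
* If $W\subseteq G$ is closed, then $\mu(W)=\inf_N\mu(WN)$.

## 2. Counting in a coset

The case $M=G$ of the next lemma is Casolo's formula [C], which we do not assume. The proof is a Möbius inversion. The passage to normalizers is a familiar device from the theory of $p$-subgroup complexes of Brown, Quillen and Webb (see [We]), but no result of that theory is needed.

**Lemma 1.** *Let $M$ be a normal subgroup of a finite group $G$ such that $G/M$ has a normal Sylow $p$-subgroup. Let $Y$ be a coset of $M$, and let $Q$ be a $p$-subgroup of $G$. Then*
$$
\frac{|\{y\in Y: y\text{ normalizes some $p$-subgroup containing }Q\}|}{|Y|}
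=\frac{|\{P\in\operatorname{Syl}_p(G):Q\le P\}|}{|\operatorname{Syl}_p(G)|}.
$$

*Proof.* The letters $R,S,T$ denote $p$-subgroups, possibly trivial. For each $y\in G$, downward recursion on $|R|$ defines a unique integer-valued function $w_y=w_y^G$ on the $p$-subgroups of $G$ such that
$$
w_y(R)=0\quad\text{if }R^y\ne R,
\qquad\qquad
\sum_{S\ge R}w_y(S)=1\quad\text{if }R^y=R. \tag{1}
$$
If $Q$ lies in a $y$-invariant $p$-subgroup, then it lies in a smallest one, and applying (1) to that subgroup gives $\sum_{S\ge Q}w_y(S)=1$. Otherwise this sum is $0$. So the left side of the formula equals $\sum_{S\ge Q}w(S)$, where
$$w(S)=\frac1{|Y|}\sum_{y\in Y}w_y(S).$$
It therefore suffices to show that $w(R)=1/|\operatorname{Syl}_p(G)|$ if $R$ is a Sylow subgroup, and $w(R)=0$ otherwise.

Suppose that $R$ is a Sylow subgroup. Then $w_y(R)$ is $1$ if $R^y=R$ and $0$ if not. The subgroup $RM$ is normal in $G$, so it contains every Sylow $p$-subgroup, and hence $M$ permutes them transitively. Thus $R^y$ is uniformly distributed over $\operatorname{Syl}_p(G)$ as $y$ runs over $Y$. This gives $w(R)=1/|\operatorname{Syl}_p(G)|$.

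Now suppose that $R$ is not a Sylow subgroup. We show that $w(R)=0$ by induction on $|G|$ and, for fixed $G$, by downward induction on $|R|$. Put $H=N_G(R)$.

*Case $H=G$.* Averaging (1) over $Y$ gives $\sum_{S\ge R}w(S)=1$. The Sylow subgroups all contain $R$, and together they contribute $1$. The other subgroups $S>R$ contribute $0$ by induction. Hence $w(R)=0$.

*Case $H<G$.* Only elements of $Y\cap H$ contribute to $w(R)$, so we may assume that this set is nonempty. It is then a coset of $M\cap H$ in $H$. The group $H/(M\cap H)$ embeds in $G/M$, so it has a normal Sylow $p$-subgroup. Since normalizers grow in $p$-groups, $R$ is not a Sylow subgroup of $H$. By induction,
$$\sum_{y\in Y\cap H}w_y^H(R)=0.$$

It remains to check that $w_y^H(R)=w_y^G(R)$ for $y\in H$. For $T\le H$ put
$$v(T)=\sum_{S:\ S\cap H=T}w_y^G(S).$$
If $T^y\neq T$, then no $S$ in this sum is $y$-invariant, so $v(T)=0$. If $T^y=T$, then the sum of $v$ over the $p$-subgroups of $H$ containing $T$ is $\sum_{S\ge T}w_y^G(S)=1$. So $v$ satisfies (1) in $H$, and $v=w_y^H$. Finally, $S\cap H=R$ forces $S=R$, again because normalizers grow. Hence $w_y^H(R)=v(R)=w_y^G(R)$. ∎

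## 3. Proof of Theorems A and B

The pigeonhole step in the next proof follows Gheri [Gh].

**Lemma 2.** *Let $M$ be a normal subgroup of a finite group $G$, and let $x\in G$. If $W_G(x)$ contains more than half of some coset $Y$ of $M$, then $x\in\operatorname{Fit}(M\langle x\rangle)$.*

*Proof.* Fix a prime $p$, and let $u$ be the $p$-part of $x$. For each $y\in W_G(x)$ we have $u\in O_p(\langle x,y\rangle)$, and hence $u\in O_p(\langle u,y\rangle)$.

Choose $z\in Y\cap W_G(x)$ and put $L=M\langle u,z\rangle$, so that $Y\subseteq L$. The group $\langle u,z\rangle$ is cyclic modulo a normal $p$-subgroup. It therefore has a normal Sylow $p$-subgroup, and so does its quotient $L/M$.

Every $y\in Y\cap W_G(x)$ normalizes the $p$-subgroup $O_p(\langle u,y\rangle)$ of $L$, which contains $u$. By Lemma 1, $u$ lies in more than half of the Sylow $p$-subgroups of $L$. The same is then true of $u^g$ for each $g\in L$, so $u$ and $u^g$ lie in a common Sylow $p$-subgroup. By the Baer–Suzuki theorem, $u\in O_p(L)$.

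Since $M\langle u\rangle$ is contained in $L$ and normal in $M\langle x\rangle$, we get
$$u\in O_p(M\langle u\rangle)\le\operatorname{Fit}(M\langle x\rangle).$$
This holds for every $p$, and $x$ is the product of its $p$-parts. ∎

*Proof of Theorem B.* Assume condition 1, and write $W=W_G(x)$. Choose an open normal subgroup $M$ with $\mu(WM)<2\mu(W)$. Then one of the cosets $Y$ of $M$ that make up $WM$ satisfies $\mu(W\cap Y)>\mu(Y)/2$.

Let $N\le M$ be an open normal subgroup of $G$. The image of $W\cap Y$ in $G/N$ lies in $W_{G/N}(xN)$ and fills more than half of the image of $Y$. By Lemma 2, $xN\in\operatorname{Fit}(M\langle x\rangle/N)$. As $N$ is arbitrary, $x\in\operatorname{Fit}(M\langle x\rangle)$, which is condition 2.

Condition 2 clearly implies condition 3. Condition 3 gives $H\subseteq W_G(x)$, and hence condition 1. Finally,
$$
\operatorname{Fit}(M\langle x\rangle)\cap M\le\operatorname{Fit}(M)\le\operatorname{Fit}(G), \tag{2}
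$$
so condition 2 gives $x^{|G:M|}\in\operatorname{Fit}(G)$. ∎

This also completes the proof of Theorem A.

## 4. Groups with many elements with large nilpotentizer

Let $V(G)$ be the set of elements satisfying the conditions of Theorem B.

**Proposition 3.** *Let $U$ be a subgroup of a profinite group $G$. Suppose that $U\cap V(G)$ contains a closed set $C$ of positive measure for the Haar measure of $U$. Then $U\cap\operatorname{Fit}(G)$ has finite index in $U$.*

*Proof.* Suppose first that $G$ has only countably many open normal subgroups. If $x$ and $x'$ satisfy condition 2 with the same $M$, and $xM=x'M$, then $x^{-1}x'\in\operatorname{Fit}(G)$ by (2). So $V(G)$ is covered by countably many cosets of $\operatorname{Fit}(G)$. Hence $C$ is covered by countably many cosets of $U\cap\operatorname{Fit}(G)$. This subgroup therefore has positive measure in $U$, and so has finite index.

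In general, suppose that $u_1,u_2,\ldots\in U$ are distinct modulo $\operatorname{Fit}(G)$. For $i\ne j$, choose an open normal subgroup $N_{ij}$ with $u_i^{-1}u_jN_{ij}\notin\operatorname{Fit}(G/N_{ij})$, and put $N=\bigcap N_{ij}$. Then $G/N$ has only countably many open normal subgroups, and the images of $U$ and $C$ satisfy the hypothesis. The images of the $u_i$ are distinct modulo $\operatorname{Fit}(G/N)$, contradicting the first case. ∎

Let $\mathcal F$ be a class of finite groups closed under subgroups, quotients and direct products. Following [GLO], put
$$\mathcal F_G(x)=\{y\in G:\langle x,y\rangle\text{ is pro-}\mathcal F\},\qquad
\mathcal F(G)=\{x\in G:\mu(\mathcal F_G(x))>0\}.$$
The function $\mu(\mathcal F_G(x))$ is the infimum of the corresponding functions on the finite quotients of $G$, so $\mathcal F(G)$ is a countable union of closed sets. Write $\mathcal N$ for the class of finite nilpotent groups and $\mathcal P_p$ for the class of finite $p$-groups.

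**Corollary 4.** *Let $G$ be a profinite group and $P$ a Sylow $p$-subgroup of $G$.*

(a) *If $\mu(\mathcal N(G))>0$, then $\operatorname{Fit}(G)$ is open.*

(b) *If $P\subseteq\mathcal N(G)$, then $P/O_p(G)$ is finite, $N_G(P)$ is open, and $O_p(G)C_G(x)$ is open for every $x\in P$. If moreover $P$ is finite, then $C_G(P)$ is open.*

(c) *If $\mu(\mathcal P_p(G))>0$, then $O_p(G)$ is open.*

Parts (b) and (c) are Theorems 9 and 10 of [GLO]. Part (a) is left as an open question there. By Fubini's theorem, however, it is equivalent to a theorem of Wilson [Wi] (see also [DLMS]): if two random elements generate a pronilpotent subgroup with positive probability, then $G$ is virtually pronilpotent. So in (a) only the proof is new.

*Proof.* For (a), apply Proposition 3 with $U=G$.

For the other parts, put $O=O_p(G)$. If $x\in V(G)$ is a $p$-element, then $x\in O_p(M\langle x\rangle)$ for every sufficiently small open normal subgroup $M$. For such $M$,
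$$[x,M]\le O_p(M\langle x\rangle)\cap M\le O\cap M. \tag{3}$$
In particular, $xO$ has open centralizer in $G/O$.

(b) Proposition 3 with $U=C=P$ shows that $P/O$ is finite. By (3), the centralizer of $P/O$ in $G$ is open, and hence so is $N_G(P)$. If $P$ is finite, we can choose one $M$ that satisfies (3) for all $x\in P$ and has $O\cap M=1$. Then $M\le C_G(P)$.

For the remaining assertion we argue as in [GLO]. There are finitely many Sylow $p$-subgroups, each finite modulo $O$, so the $p$-elements of $G$ lie in finitely many cosets of $O$. Let $x\in P$. The $p'$-part of every $y\in\operatorname{Nil}_G(x)$ centralizes $x$. So finitely many cosets of $OC_G(x)$ cover $\operatorname{Nil}_G(x)$, which has positive measure. Thus $OC_G(x)$ is open.

(c) By (a), the Sylow $p$-subgroups of $G/O$ are finite. Hence $G/O$ has finitely many conjugacy classes of $p$-elements. The set $\mathcal P_p(G)$ consists of $p$-elements of $V(G)$, and by (3) their images in $G/O$ lie in finite classes. So finitely many cosets of $O$ cover $\mathcal P_p(G)$, and $O$ is open. ∎

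## 5. The closedness theorem

The theorem of [GLO] on general classes is independent of the above. We keep the product construction used there but choose simpler factors. This removes both the wreath products and the appeal to a generation theorem for simple groups.

**Theorem 5** ([GLO, Theorem 4]). *Let $\mathcal F$ be a class as in Section 4 that contains a nontrivial group. Suppose that, for each prime $p$, if $\mathcal F$ contains a nontrivial $p$-group then it contains all finite cyclic $p$-groups. Then $\mathcal F(G)$ is closed for every profinite group $G$ if and only if $\mathcal F$ is the class of all finite groups.*

Nontriviality is implicit in [GLO]. It is necessary, since for the trivial class $\mathcal F(G)\subseteq\{1\}$.

*Proof.* If $\mathcal F$ contains all finite groups, then $\mathcal F(G)=G$. Suppose that it does not. It suffices to find a constant $c<1$, finite groups $G_t$ and elements $x_t\in G_t$ for $t\ge1$ such that
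$$\mu(\mathcal F_{G_t}(1))\ge1-2^{-t},\qquad 0<\mu(\mathcal F_{G_t}(x_t))\le c.$$
Indeed, in $G=\prod_tG_t$ we have $\mathcal F_G((g_t))=\prod_t\mathcal F_{G_t}(g_t)$. So each $(x_1,\ldots,x_n,1,1,\ldots)$ lies in $\mathcal F(G)$, while their limit $(x_t)$ does not.

If $\mathcal F$ contains all finite cyclic groups, choose $m$ with $\operatorname{Sym}(m)\notin\mathcal F$. Take $G_t=\operatorname{Sym}(m)$ and $x_t=(1\,2)$ for all $t$. Then $\mathcal F_{G_t}(1)=G_t$, and $\mathcal F_{G_t}(x_t)$ contains $1$ but not $(1\,2\,\cdots\,m)$.

Otherwise there are primes $p,q$ with $C_p\in\mathcal F$ and $C_q\notin\mathcal F$. Choose a finite field $k_t$ of characteristic $q$ with an element $x_t$ of multiplicative order $p^t$. Let $G_t$ be the Frobenius group $k_t^+\rtimes\langle x_t\rangle$. Every element outside $k_t^+$ is conjugate into $\langle x_t\rangle$, so $\mu(\mathcal F_{G_t}(1))\ge1-p^{-t}$. Every subgroup properly containing $\langle x_t\rangle$ has order divisible by $q$. Hence $\mathcal F_{G_t}(x_t)=\langle x_t\rangle$, which has measure $1/|k_t|\le1/2$. ∎
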